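# DEGENERATE SCALAR-TENSOR THEORIES TO ALL ORDERS IN THE DERIVATIVES

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Degenerate higher-order scalar-tensor (DHOST) theories* avoid the Ostrogradsky mode because their kinetic matrix is singular. They have been classified up to third degree in the second derivatives of the scalar field. In that range, the cosmologically viable ones are the conformal-disformal images of Horndeski theories.

We classify this branch with no restriction on the degree or on the order of the Lagrangian, in every dimension $n\ge4$, provided that the metric equations are of second order in the metric. Locally, every such theory which is analytic in the derivatives is the image of a second-order theory under an invertible transformation mixing the scalar field with its kinetic term. As a consequence, polynomial Lagrangians of degree four or higher give no new theory of this branch in four dimensions, whereas non-polynomial ones do, with one further free function.

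## 1 Introduction

Consider a Lorentzian metric $g$ and a scalar field $\phi$, and write $X=g^{ab}\partial_a\phi\,\partial_b\phi$ and $S_{ab}=\nabla_a\nabla_b\phi$. The search for the most general theory of these fields with a single scalar mode has centred on the Lagrangians

$$\mathcal L=\sqrt{-g}\,\big(f_2(\phi,X)R+f_3(\phi,X)G^{ab}S_{ab}+P(g,\phi,d\phi,S)\big).\tag{1}$$

In four dimensions the following is known:

1. The theories with second-order field equations are those of Horndeski [16]. They have the form (1), with $P$ at most cubic in $S$ [9].
2. Higher-order equations need not introduce a new mode [14], [22]. The relevant condition, identified by Langlois and Noui [18], is that the kinetic matrix be *degenerate*.
3. The degenerate Lagrangians (1) have been classified for $P$ quadratic [18], [8], [5] and for $P$ cubic [4].
4. Only one branch of this classification is cosmologically viable [11], [17]. It consists of the images of Horndeski theories under the invertible *conformal-disformal transformations* $g\mapsto\Omega(\phi,X)g+D(\phi,X)d\phi^2$ of [3].

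These classifications solve algebraic conditions on the coefficients of an ansatz of fixed degree. They leave open whether quartic, quintic or non-polynomial theories exist, and whether item 4 survives beyond the cubic level. The difficulty of solving the general degeneracy conditions is discussed in [7]. More recent work constructs particular families with higher derivatives, either from transformations of the metric which keep $\phi$ fixed [13], [21], [2], or from an ansatz in the unitary gauge [19].

The purpose of the present work is to settle these questions for the viable branch. We consider every generally covariant Lagrangian whose metric equations contain at most second derivatives of the metric; this includes (1) with arbitrary $P$. The branch is selected by an open condition at a single cosmological jet. We show that, locally, every degenerate theory of this kind which is analytic in the derivatives becomes a second-order theory after an essentially unique *mixing transformation* (Theorem 1). These transformations contain the conformal-disformal ones, but they also replace $\phi$ by a function of $\phi$ and $X$. For polynomial theories of any degree this new freedom does not occur (Theorem 2). Thus item 4 holds in every degree, but it fails for non-polynomial Lagrangians.

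Redefinitions of a scalar by its first derivatives are known in flat space as Galileon dualities and their generalizations [10], [12], and as extended contact transformations [7]. Those maps also move the spacetime point, while ours keep it fixed and change the metric. We have not found them in the literature.

The material is arranged in this way. Section 2 describes the kinetic form and its structure on cosmological backgrounds. In Section 3 we introduce the mixing transformations and prove the classification. An explicit new Lagrangian is worked out in Section 4. An appendix collects the Helmholtz conditions and the linear algebra used in the proofs.

In all that follows spacetime is oriented and has dimension $n\ge4$, the signature is $(-,+,\dots,+)$, and $X<0$. A *Lagrangian* is a smooth scalar density which depends on a finite jet of $(g,\phi)$ and is natural under orientation-preserving diffeomorphisms. Statements are local in the space of jets. Products of covectors are symmetric, $\xi\eta=\frac12(\xi\otimes\eta+\eta\otimes\xi)$; the Lie derivative is $\pounds$, and $D_a$ is the total derivative. In a chart, $\partial_{\xi^k}$ is the derivative in the direction which adds $\xi^{\otimes k}$ to the $k$-th derivatives of $\phi$. Likewise, $\partial_{h\xi^k}$ adds $h\otimes\xi^{\otimes k}$ to the $k$-th derivatives of $g$.

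## 2 Geometric framework for scalar-tensor theories

### 2.1 Field equations and kinetic form

(See [18] and [4] for the $3+1$ description of the kinetic matrix.)

We use the *lapse*, the normal vector field and the degenerate metric

$$N=(-X)^{-1/2},\qquad u=-N^2\nabla\phi,\qquad \gamma=g+N^2d\phi^2 .$$

They satisfy $u(\phi)=1$ and $\gamma(u,\cdot)=0$. A covariant tensor annihilated by $u$ is called *spatial*. A computation in coordinates with $\phi=t$ and $u=\partial_t$ gives

$$S=-\frac1{2N^2}\,\pounds_u\gamma-\frac1N\big(2\,dN\,d\phi-u(N)\,d\phi^2\big).\tag{2}$$

The Euler-Lagrange expressions are defined, up to a divergence, by $\delta\mathcal L=E^{ab}\delta g_{ab}+E_\phi\,\delta\phi$, and we write $E(h)=E^{ab}h_{ab}$. Covariance gives $E_\phi\nabla^b\phi=2\nabla_aE^{ab}$, and hence

$$E_\phi=-2N^2\,\partial_b\phi\,\nabla_aE^{ab}.\tag{3}$$

**Definition 1.** *A Lagrangian is* admissible *if $E^{ab}$ contains no derivative of $g$ of order higher than two. Its* kinetic form *is*

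$$Q_\xi(h,h')=\partial_{h'\xi^2}E(h).$$

*We also set $B_\xi(h)=Q_\xi(h,\xi\,d\phi)$ and $C_\xi=B_\xi(\xi\,d\phi)$.*

The form $Q_\xi$ is symmetric, because it is the principal symbol of a self-adjoint operator. Every Lagrangian (1) is admissible. Indeed, it is the sum of a Horndeski Lagrangian, which has second-order equations in any dimension [9], and a term of first order in $g$.

**Lemma 1.** *If $\mathcal L$ is admissible, then $E^{ab}$ has order at most $3$ in $\phi$, and $E_\phi$ has order at most $3$ in $g$ and $4$ in $\phi$. Moreover,*

$$Q_\xi(h,\xi\eta)=\eta(u)B_\xi(h),\qquad \partial_{\xi^3}E(h)=2N^2B_\xi(h),\qquad \partial_{\xi^4}E_\phi=-4N^4C_\xi .\tag{4}$$

(*Proof*) Take the vector field $\zeta=(\xi_ax^a)^k\zeta_0/k!$, with $k\ge3$. At the origin $\pounds_\zeta E^{ab}=0$, and the jet of $\pounds_\zeta\phi$ starts at order $k$ with $\zeta_0(\phi)\,\xi^{\otimes k}$. If $E^{ab}$ had order $k\ge4$ in $\phi$, then the $2$-jet of $\pounds_\zeta g$ would vanish, and naturality would give $\partial_{\xi^k}E^{ab}=0$, a contradiction.

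For $k=3$, and $\eta=g(\zeta_0,\cdot)$, naturality gives

$$2Q_\xi(h,\xi\eta)+\zeta_0(\phi)\,\partial_{\xi^3}E(h)=0 .$$

Since $\zeta_0(\phi)=-\eta(u)/N^2$, the first two identities follow. The assertions about $E_\phi$ follow from (3). ∎

Thus, for $\xi\neq0$, the kernel of $Q_\xi$ always contains the $(n-1)$-dimensional *gauge subspace* $\{\xi\eta\mid\eta(u)=0\}$.

**Definition 2.** *An admissible Lagrangian is* degenerate *on a set of jets if, on that set, $\dim\ker Q_\xi\ge n$ for every $\xi\ne0$.*

**Remark**: This is the condition of [18] and [4]. By (3) and (4), the principal symbol of the field equations on $(\delta g,\delta\phi)=(h,\chi)$ is, up to the sign of the scalar equation, the form $Q_\xi$ evaluated on $h+2N^2\chi\,\xi\,d\phi$. The kinetic matrix of a slicing with conormal $\xi$ is, up to signs and normalization, its restriction to tensors $h$ tangent to the slices. This amounts to restricting $Q_\xi$ to a complement of the gauge subspace. The rank condition is algebraic, so it holds for all $\xi$ if it holds for timelike $\xi$.

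Normal coordinates show that $E^{ab}$ and $Q$ are functions of $(g,\phi,d\phi)$, of $S$, of the Riemann tensor $\mathcal R$, and of $T_{abc}=\nabla_{(a}S_{bc)}$. We say that $\mathcal L$ is *analytic* (resp. *polynomial*) *in the derivatives* if $E^{ab}$ is real-analytic (resp. polynomial) in $(S,\mathcal R,T)$. The dependence on $\phi$ and $X$ need only be smooth.

### 2.2 Cosmological jets

A *cosmological jet* is a jet, in arbitrary coordinates, of fields of the form

$$g=-N(t)^2dt^2+a(t)^2\,d\mathbf x^2,\qquad \phi=t .\tag{5}$$

These fields are not required to solve the field equations. At such a jet we write $\omega=\xi(u)$ and $\nu=h(u,u)$. We denote by $k$, $s$ and $\bar h$ the spatial parts of $\xi$, $h(u,\cdot)$ and $h$, and we put

$$\kappa=\omega\bar h-2ks,\qquad r=|k|^2\,{\rm tr}\,\bar h-\bar h(k,k).$$

In this subsection norms and traces refer to $\gamma$. The trilinear bracket $\langle\cdot,\cdot,\cdot\rangle$ of a metric is defined in the appendix.

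**Lemma 2.** *At a cosmological jet there are constants $c_1,\dots,c_7$ such that*

$$Q_\xi(h,h)=c_1|\kappa|^2+c_2({\rm tr}\,\kappa)^2+2c_3\,\omega\nu\,{\rm tr}\,\kappa+(c_4\omega^2+c_5|k|^2)\nu^2+2c_6\,\nu r+c_7\langle k^2,\bar h,\bar h\rangle_\gamma .\tag{6}$$

(*Proof*) The form $Q$ is invariant under $SO(n-1)$. Take $s=0$, diagonalize $\bar h$, and use the rotations which reverse two axes. This shows that there is no term linear in $k$ and no parity-odd term. So

$$Q=\omega^2A_1(\nu,\bar h)+A_2(\nu,\bar h;k),$$

with $A_1$ and $A_2$ invariant under $O(n-1)$.

When $\omega\ne0$, any $s$ can be removed by an element of the gauge subspace. Hence, in general,

$$Q=A_1(\omega\nu,\kappa)+A_2(\nu,\bar h-2ks/\omega;k).$$

As $Q$ is polynomial in $\omega$, the form $A_2$ is invariant under $\bar h\mapsto\bar h+k\eta$. The isotropic forms with this property are the terms in $c_5,c_6,c_7$, and $A_1$ provides the others. ∎

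For $h$ spatial, trace-free and transverse to $k$, we have $Q_\xi(h,h)=(c_1\omega^2-c_7|k|^2)|h|^2$.

**Definition 3.** *A cosmological jet is* regular *for $\mathcal L$ if:*

(R1) *$c_1c_7>0$; that is, gravitational waves have a real, finite and non-zero speed.*

(R2) *No tensor $h\neq0$ belongs to $\ker Q_\xi$ for all $\xi$.*

Both conditions are open, and both hold in general relativity. For $n=4$, in the notation of [17], (R1) means that $M^2\ne0$ and $1+\alpha_T>0$, and (R2) excludes the branch $\mathcal C_{\rm II}$. Among cubic theories they therefore select the branch described in item 4 of the Introduction.

**Proposition 1.** *Let $\mathcal L$ be degenerate at a regular cosmological jet. Then, at that jet,*

$$Q_\xi(h,h')=\rho\,\langle\xi^2,\Lambda_0h,\Lambda_0h'\rangle_{\hat g},\qquad \Lambda_0h=h+h(u,u)(\alpha\gamma+\beta\,d\phi^2),$$

*where $\hat g=\gamma-\hat N^2d\phi^2$, $\hat N>0$, $\rho\neq0$ and $\beta\ne-1$. These coefficients depend smoothly on the jet.*

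(*Proof*) Put $e=n-2$. The substitution $\bar h\mapsto\bar h+\lambda\nu\gamma$ preserves the form (6), degeneracy and regularity. It fixes $c_1,c_2,c_7$, adds $\lambda(e-1)c_7$ to $c_6$, and adds $\lambda(c_1+(e+1)c_2)$ to $c_3$.

For generic $\xi$, the variables $(\nu,\kappa)$ are coordinates modulo the gauge subspace. Under the orthogonal maps fixing $k$, the form $Q_\xi$ splits into tensor, vector and scalar blocks. The first two are non-degenerate by (R1), so the scalar block is singular. To describe it, let $\kappa$ be $\omega z$ times the identity on $k^\perp$, with eigenvalue $\psi$ along $k$. The block is the following form in $(\nu,z,\psi)$:

$$c_1(e\omega^2z^2+\psi^2)+c_2(e\omega z+\psi)^2+2c_3\omega\nu(e\omega z+\psi)+(c_4\omega^2+c_5|k|^2)\nu^2+e|k|^2\big(2c_6\nu z+(e-1)c_7z^2\big).$$

First choose $\lambda$ so that $c_6=0$. The coefficient of $|k|^4$ in the determinant gives $c_5(c_1+c_2)=0$. If $c_5=0$, the coefficients of $\omega^2|k|^2$ and $\omega^4$ give

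$$c_4(c_1+c_2)=c_3^2,\qquad c_4\big(c_1+(e+1)c_2\big)=(e+1)c_3^2 .$$

Then $c_3=c_4=0$, so $Q$ does not involve $\nu$, contrary to (R2). Therefore $c_2=-c_1$.

We may now choose $\lambda$ so that $c_3=0$ instead. The determinant becomes $-e^2c_1^2\omega^2(c_4\omega^2+c_5|k|^2)$. Hence $c_4=c_5=0$, and $c_6\neq0$ by (R2). Finally,

$$\langle\xi^2,h,h\rangle_{\hat g}=\hat N^{-2}\big(|\kappa|^2-({\rm tr}\,\kappa)^2-2\nu r\big)+\langle k^2,\bar h,\bar h\rangle_\gamma .$$

So the statement holds with $\rho=c_7$, $\hat N^2=c_7/c_1$, $\alpha=-\lambda$ and $1+\beta=-c_6/c_1$. ∎

## 3 Classification of the degenerate theories

### 3.1 The lapse as an independent field

Consider triples $\Phi=(\gamma,\phi,N)$, where $N>0$ and $\gamma$ is a positive semidefinite symmetric tensor of rank $n-1$ (see [15] for the geometry of such tensors). Suppose that $d\phi$ does not vanish on $\ker\gamma$. Then $g=\gamma-N^2d\phi^2$ is Lorentzian, and $g^{-1}(d\phi,d\phi)=-N^{-2}$ holds identically.

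Hence pairs $(g,\phi)$ correspond bijectively to such triples. In the new variables the kinetic term is an independent field, and no constraint links it to $\phi$. We can therefore mix the two scalars.

**Definition 4.** *A* mixing transformation *is a map*

$$\tilde\phi=F(\phi,N),\qquad \tilde N=\Theta(\phi,N),\qquad \tilde\gamma=\Omega(\phi,N)\,\gamma,$$

*where $\Theta>0$, $\Omega>0$ and $\{F,\Theta\}:=F_\phi\Theta_N-F_N\Theta_\phi\neq0$. It is defined on the jets for which*

$$J:=u(\tilde\phi)=F_\phi+F_N\,u(N)\neq0 .$$

*It acts on Lagrangians by $\tilde{\mathcal L}[\tilde g,\tilde\phi]=\mathcal L[g,\phi]$.*

In terms of the metric,

$$\tilde g=\Omega\,(g+N^2d\phi^2)-\Theta^2\,(F_\phi\,d\phi+F_N\,dN)^2,\qquad \tilde u=u/J .$$

Composites and local inverses of mixing transformations are again of this form. Those with $F=\phi$ are exactly the invertible conformal-disformal transformations.

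**Proposition 2.** *If $\mathcal L$ is admissible, so is $\tilde{\mathcal L}$, and $Q_\xi(h,h')=\tilde Q_\xi(\Lambda h,\Lambda h')$, where $\Lambda$ is the isomorphism*

$$\Lambda h=\Omega\big(h-h(u,u)d\phi^2\big)-\frac{h(u,u)}{2NJ}\Big(\{F,\Omega\}\gamma-F_N\Omega\,\pounds_u\gamma-\{F,\Theta^2\}\,d\tilde\phi^2\Big).\tag{7}$$

*In particular, mixing transformations preserve degeneracy and regularity.*

(*Proof*) Let $\mathcal E$ be the Euler-Lagrange expression of $\mathcal L$ with respect to $\Phi$. Since $\gamma(u,\cdot)=0$, we have $\pounds_{fu}\Phi=f\pounds_u\Phi$ for every function $f$, and $\pounds_u\Phi$ depends only on the $1$-jet of $\Phi$. Covariance then gives $\mathcal E(\pounds_u\Phi)=0$. It follows that $\mathcal E(\delta\Phi)=E(\pi\,\delta\Phi)$, where

$$\pi\,\delta\Phi=\delta\gamma-\delta\phi\,\pounds_u\gamma-2N\big(\delta N-\delta\phi\,u(N)\big)d\phi^2 .$$

Indeed, this is clear for $\delta\phi=0$, and both sides vanish on $\pounds_u\Phi$. The map $\pi$ is onto, and $\pounds_u\Phi$ spans its kernel.

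By Lemma 1, $E^{ab}$ depends on the $2$-jet of $\Phi$ and possibly on the third derivatives of $\phi$. At the origin, the vector field $(\xi_ax^a)^3u$ shifts these third derivatives, but it changes neither that $2$-jet nor $E^{ab}$. So $\mathcal E$ is of second order in $\Phi$. Conversely, if $\mathcal E$ is of second order then $\mathcal L$ is admissible, because $\Phi$ contains no derivative of $g$.

The symbol of $\mathcal E$ is symmetric and vanishes on $\pounds_u\Phi$. It agrees with $Q_\xi(\pi\,\cdot,\pi\,\cdot)$ on variations with $\delta\phi=0$, and hence on all variations.

A mixing transformation is a point transformation of $\Phi$. It preserves the order of $\mathcal E$, and the symbol transforms as a bilinear form. Its differential sends $\pounds_u\Phi$ to $J\pounds_{\tilde u}\tilde\Phi$, so it induces an isomorphism $\Lambda$ with $\Lambda\pi\,\delta\Phi=\tilde\pi\,\delta\tilde\Phi$. Substituting

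$$\delta\gamma=h-h(u,u)d\phi^2,\qquad \delta\phi=0,\qquad \delta N=-h(u,u)/2N$$

gives (7). The last assertion holds because cosmological jets go to cosmological jets, $\Lambda$ is independent of $\xi$, and $\Lambda h=\Omega h$ for spatial $h$. ∎

### 3.2 Families of backgrounds

Let $p$ and $q$ be smooth functions on an open set $U$ of the $(\phi,N)$-plane. The *background family* $Z$ is the set of infinite jets of the fields (5) with

$$\dot N=p(t,N),\qquad 2\dot a/a=q(t,N).$$

Every cosmological jet belongs to such a family. On $Z$, the tensors $S,\mathcal R,T$ take values $S_0,\mathcal R_0,T_0$ which depend only on $(g,\phi,d\phi)$.

We write $f=O(m)$ if the jet function $f$ vanishes on $Z$ together with its partial derivatives of order less than $m$. A partial derivative lowers $m$ by at most one. A total derivative does not lower it, by (A1) and because $Z$ consists of the jets of actual fields.

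We call a jet *special* if

$$dN=p\,d\phi,\qquad \pounds_u\gamma=q\gamma+\Sigma,$$

where $\Sigma$ is an arbitrary spatial symmetric tensor. By (2), at such a jet $S-S_0=-\Sigma/2N^2$.

**Lemma 3.** *A mixing transformation defined on $Z$ sends $Z$ to a background family $\tilde Z$, and special jets to special jets, with $\tilde\Sigma=\Omega\Sigma/J$. At special jets, $d\tilde\phi=J\,d\phi$ and*

$$\Lambda h=\Omega\Big(h+h(u,u)\big(\alpha\gamma+\beta\,d\phi^2+\sigma\Sigma\big)\Big),\tag{8}$$

*where $\alpha$, $\beta\neq-1$ and $\sigma$ are functions on $U$. Near any point of $U$, every such triple of functions arises from some mixing transformation.*

(*Proof*) Let $W=\partial_\phi+p\,\partial_N$. At a special jet, $df=(Wf)\,d\phi$ for every function $f(\phi,N)$. This gives $J=WF$ and the first assertions.

Put $\sigma=F_N/(2NJ)$ and $V=\partial_N-2N\sigma W$. Then $\{F,\cdot\}=JV$, and (7) reduces to (8), with $\alpha$ and $\beta$ determined by

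$$VF=0,\qquad V\log\Omega=2N(\sigma q-\alpha),\qquad V(\Theta^2)=\frac{2N\Omega\,(1+\beta)}{J^2}.\tag{9}$$

Conversely, let $\alpha,\beta,\sigma$ be given. The fields $V$ and $W$ form a frame. Choose a local first integral $F$ of $V$ with $dF\neq0$; then $J=WF\ne0$. Solve the other two equations along the integral curves of $V$, with positive initial data. Finally, $\{F,\Theta\}=J\,V\Theta\neq0$ because $\beta\neq-1$. ∎

**Definition 5.** *An admissible Lagrangian is* normalized along $Z$ *if, on $Z$,*

$$Q_\xi=\rho\,\langle\xi^2,\cdot,\cdot\rangle_{\hat g},$$

*with $\rho\neq0$ and with $\hat g$ a Lorentzian metric for which $u$ is timelike.*

### 3.3 The leading higher-derivative term

By Lemma 1, $B$ measures the third derivatives of $\phi$ in the metric equations. For a normalized Lagrangian $B=O(1)$, by (A5). The next result shows that, if the Lagrangian is also degenerate, a single function controls the whole Taylor series of $B$.

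**Proposition 3.** *Let $\mathcal L$ be normalized along $Z$ and degenerate near $Z$. Then:*

1. *There is a smooth function $\tau(\phi,N)$ such that $B_\xi=\tau\,\xi(u)\,Q_\xi(S-S_0,\cdot)+O(2)$.*
2. *If $\tau=0$ on $U$, then $B=O(m)$ for every $m$.*

(*Proof*) Suppose that $B=O(m)$ for some $m\geq1$. Fix $(g,\phi,d\phi)$ at a point, in coordinates for which $\partial g=0$ there. Then $Q$ is a function of

$$w=(S-S_0,\ \mathcal R-\mathcal R_0,\ T-T_0),$$

which is an affine and surjective function of $(\partial^2\phi,\partial^2g,\partial^3\phi)$. A superscript $(j)$ will denote the Taylor term of degree $j$ in $w$. Norms, traces and brackets refer to $\hat g$. We determine $B^{(m)}$ in four steps.

*(a) The use of degeneracy.* Let $\xi$ be non-null, and let $H$ be the space of symmetric tensors transverse to $\xi$. By (A6), $Q_\xi|_H$ is invertible near the chosen jet of $Z$. The space $H\oplus\mathbb R\,\xi\,d\phi$ is a complement of the gauge subspace. So degeneracy means that a Schur complement vanishes:

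$$C_\xi=B_\xi\big((Q_\xi|_H)^{-1}B_\xi\big).$$

Hence $C=O(2m)$. By (4), $B_\xi(\xi\eta)=\eta(u)C_\xi$, and therefore

$$B^{(m)}_\xi(\xi\eta)=0\quad\text{for all }\xi,\eta.\tag{10}$$

Thus $B_\xi^{(m)}$ is a transverse tensor. Inverting (A6), the terms of degree $2m$ give

$$-\rho\,|\xi|^2\,C^{(2m)}_\xi=|B^{(m)}_\xi|^2-\frac1{n-2}\big({\rm tr}\,B^{(m)}_\xi\big)^2 .$$

Both sides are polynomial in $\xi$, so the identity also holds for null $\xi$. In that case, by (10), the right-hand side is the squared norm of the trace-free part of the form induced by $B^{(m)}_\xi$ on the Euclidean space $\xi^\perp/\xi$. (This is the familiar positivity of the graviton residue between conserved sources.) That trace-free part must vanish, so

$$\text{for null }\xi,\quad B^{(m)}_\xi(\epsilon^2)\ \text{ is a multiple of }|\epsilon|^2\text{ on }\xi^\perp.\tag{11}$$

*(b) The form of $B^{(m)}$.* We show that $\xi(u)$ divides $B_\xi^{(m)}$. Write $Q^{(m)}_\xi(h,h')=[h,h';\xi^2]$, linear in each of the three arguments. Let $x,y$ be covectors with $x(u)=0$ and $y(u)\neq0$, and put $\xi=x+\lambda y$.

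By (4), $[\xi x,h;\xi^2]=0$. The coefficients of $\lambda^3$ and $\lambda^2$ give

$$[xy,h;y^2]=0,\qquad [x^2,h;y^2]+2[xy,h;xy]=0 .$$

Take $h=x^2$ in the first equation and $h=xy$ in the second. We obtain $[xy,xy;xy]=0$.

By (4) and (10), $[\xi y,\xi y;\xi^2]=0$. The coefficient of $\lambda$ gives

$$[xy,y^2;x^2]=-[xy,xy;xy]=0,$$

that is, $y(u)B^{(m)}_x(y^2)=0$. Hence $B^{(m)}_x=0$ whenever $x(u)=0$, as claimed.

By (10) and (11), Lemma 4 of the appendix applies to $B^{(m)}_\xi(\epsilon^2)/\xi(u)$. Therefore

$$B^{(m)}_\xi=\xi(u)\,\langle\xi^2,Y,\cdot\rangle\tag{12}$$

for a unique symmetric tensor $Y$, which is a homogeneous polynomial of degree $m$ in $w$.

*(c) $Y$ depends only on $S$.* Put $b=2N^2B$. From $C=O(2m)$, (4) and (A4) we get $\partial_{\eta^3}E_\phi=O(2m)$. Its first partial derivatives are thus $O(2m-1)$, and in particular $O(m)$. Applying $\partial_{\eta^3}$ to (A2) gives

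$$\partial_{\eta^3}b=O(m).\tag{13}$$

Hence $Y$ does not depend on $T$.

Next apply $\partial_{h'\xi^3}$ to (A3). Using (A1), (A2) and admissibility, we obtain

$$\partial_{h\xi^2}b_\xi(h')=3\,\partial_{h'\xi^2}b_\xi(h).$$

Exchanging $h$ and $h'$ shows that both sides vanish. By (12) and (A6), $\partial_{h\xi^2}Y$ is then divisible by $\xi$ for generic $\xi$, and hence for every $\xi\neq0$.

Take $h=\epsilon^2$, with $\epsilon$ and $\xi$ independent. Up to a constant, $\partial_{h\xi^2}Y$ is the derivative of $Y$ with respect to $\mathcal R$ in the direction $(\xi\wedge\epsilon)\otimes(\xi\wedge\epsilon)$. It is unchanged when $\xi$ is replaced by $\xi+\lambda\epsilon$. So it is divisible by all these covectors, and it must vanish. These directions span the space of curvature tensors, so $Y$ does not depend on $\mathcal R$.

*(d) The dependence on $S$.* Apply $\partial_{\eta^3}$ to (A3). The left-hand side is $O(m)$. By (A1) and (13),

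$$\partial_{\xi^2}b_\eta=\eta_a\frac{\partial}{\partial\xi_a}\,\partial_{\eta^2}b_\xi+O(m).$$

Write $Y_\xi=\partial_{\xi^2}Y$. The terms of degree $m-1$ give

$$\eta(u)\langle\eta^2,Y_\xi,\cdot\rangle=\eta(u)\langle\xi^2,Y_\eta,\cdot\rangle+2\,\xi(u)\langle\xi\eta,Y_\eta,\cdot\rangle .\tag{14}$$

For $\eta=\xi$, this says that $Y_\xi$ is divisible by $\xi$. So the polynomial $Y_\xi(v,v)$ vanishes on the quadric $\xi(v)=0$. It follows that $Y_\xi=\xi\,A(\xi)$, where $A$ is a linear map depending on $S$. By (A5), equation (14) becomes

$$\eta(u)\Big(\langle\eta^2,\xi A(\xi),\cdot\rangle-\langle\xi^2,\eta A(\eta),\cdot\rangle\Big)=-\xi(u)\,\langle\eta^2,\xi A(\eta),\cdot\rangle .$$

If $\eta\neq0$ and $\eta(u)=0$, then $\eta$ is non-null, and it divides $\xi A(\eta)$ for generic $\xi$. Thus every such $\eta$ is an eigenvector of $A$. Consequently

$$A(\xi)=\theta\,\xi+\xi(u)\,\zeta$$

for some scalar $\theta$ and covector $\zeta$. The terms in $\theta$ cancel in the equation above, which leaves

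$$2\,\xi(u)\langle\eta^2,\xi\zeta,\cdot\rangle=\eta(u)\langle\xi^2,\eta\zeta,\cdot\rangle .$$

Exchanging $\xi$ and $\eta$ shows that both sides vanish, so $\zeta=0$.

We have proved that $dY=\theta\,dS$ on the space of symmetric tensors $S$. Then $d\theta\wedge dS_{ab}=0$ for all $a,b$, so $\theta$ does not depend on $S$. By homogeneity,

$$Y=\theta\,(S-S_0)\quad\text{if }m=1,\qquad\qquad Y=0\quad\text{if }m\ge2 .$$

The case $m=1$ gives item 1 with $\tau=\theta/\rho$. This is a natural scalar depending smoothly on $(g,\phi,d\phi)$, hence a function of $(\phi,N)$. If $\tau=0$, then $B=O(2)$, and item 2 follows by induction on $m$. ∎

### 3.4 The equivalence theorems

The three functions of Lemma 3 match the three obstructions: $\alpha$ and $\beta$ in Proposition 1, and $\tau$ in Proposition 3. This leads to the main result.

**Theorem 1.** *Let $\mathcal L$ be an admissible Lagrangian which is analytic in the derivatives, and let $j_0$ be a regular cosmological jet. Then:*

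1. *$\mathcal L$ is degenerate near $j_0$ if, and only if, some mixing transformation defined at $j_0$ takes it to a Lagrangian whose field equations are all of second order near the image of $j_0$.*
2. *This transformation is locally unique, up to composition with the maps $\phi\mapsto f(\phi)$, $g\mapsto\Omega(\phi)g+D(\phi)d\phi^2$.*

*For $n=4$, these degenerate theories are therefore the images of Horndeski theories under mixing transformations.*

(*Proof*)

1. A Lagrangian with second-order equations has $B=0$, by (4). Then $\xi\eta\in\ker Q_\xi$ for every $\eta$, so it is degenerate. By Proposition 2, so are its transforms.

   Conversely, let $\mathcal L$ be degenerate near $j_0$. Choose a background family $Z$ through $j_0$, with $U$ so small that all its jets are regular. Proposition 1 provides functions $\alpha$ and $\beta$ on $U$. Apply Lemma 3 to the triple $(\alpha,\beta,0)$. On $Z$ we have $\Lambda=\Omega\Lambda_0$, so by Proposition 2 the transformed Lagrangian is normalized. We denote it again by $\mathcal L$.

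   Let $\tau$ be given by Proposition 3, and apply Lemma 3 to $(0,0,\sigma)$, with $\sigma=-\tau/2N^2$. Now $\Lambda=\Omega\,{\rm Id}$ on $Z$, so $\tilde{\mathcal L}$ is normalized along $\tilde Z$. At special jets, (8) gives

   $$\Lambda^{-1}(\xi\,d\tilde\phi)=\frac J\Omega\big(\xi\,d\phi-\sigma\,\xi(u)\,\Sigma\big),$$

   and hence

   $$\tilde B_\xi(\Lambda h)=\frac J\Omega\Big(B_\xi(h)-\tau\,\xi(u)\,Q_\xi(S-S_0,h)\Big).$$

   Add $\varepsilon(t-t_0)\Sigma_1$ to a metric of the family $Z$, where $\Sigma_1\neq0$ is a constant spatial tensor. The jets at $t_0$ form a curve of special jets, with $\Sigma=\varepsilon\Sigma_1$. By the last formula and Proposition 3, $\tilde B$ vanishes to second order in $\varepsilon$ along this curve.

   On the other hand, by Proposition 3 for $\tilde{\mathcal L}$, the first derivative of $\tilde B$ along the curve is a non-zero multiple of $\tilde\tau\,\xi(\tilde u)\,\tilde Q_\xi(\Sigma_1,\cdot)$. Hence $\tilde\tau=0$, and $\tilde B$ vanishes to infinite order on $\tilde Z$.

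   We now return to the original Lagrangian, and let $\Lambda$ refer to the composite of the two transformations. Then

   $$\tilde B_\xi(\Lambda h)=Q_\xi\big(\Lambda^{-1}(\xi\,d\tilde\phi),h\big).$$

   By (2) and (7), $\Lambda$ and $d\tilde\phi$ are rational in $S$. So this expression is analytic in $w$. Its Taylor series vanishes, and therefore $\tilde B=0$ near $\tilde Z$. By (4), (A2) and (A4), both $\tilde E^{ab}$ and $\tilde E_{\tilde\phi}$ are of second order.

2. Suppose that a mixing transformation relates two Lagrangians with second-order equations, so that $B=0$ and $\tilde B=0$. At a special jet, both $\xi\,d\phi$ and $\Lambda(\xi\,d\phi)$ lie in $\ker\tilde Q_\xi$. By (8), so does $\alpha\gamma+\beta\,d\phi^2+\sigma\Sigma$, for every $\xi$.

   Condition (R2) is open, so this tensor vanishes for all small $\Sigma$. Thus $\alpha=\beta=\sigma=0$. By (9), $F$ and $\Omega$ depend only on $\phi$, and $F_\phi^2\,\Theta^2=\Omega N^2-D(\phi)$. This means that $\tilde g=\Omega(\phi)g+D(\phi)d\phi^2$.

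The final assertion follows from Horndeski's theorem [16]: in four dimensions, the second-order Euler-Lagrange expressions of covariant Lagrangians for $(g,\phi)$ are those of the Horndeski Lagrangians. ∎

The maps in item 2 are those known to preserve the Horndeski class [6].

**Remark**: Analyticity was used only in the last paragraph of the proof of item 1. For a Lagrangian which is merely smooth, the higher derivatives are removed to all orders of perturbation theory around the family $Z$.

**Theorem 2.** *Let $\mathcal L$ be admissible and polynomial in the derivatives, of any degree. If it is degenerate near a regular cosmological jet, then the transformation of Theorem 1 can be taken to be conformal-disformal. For $n=4$, the field equations of $\mathcal L$ are therefore locally those of a Lagrangian (1) with $P$ at most cubic.*

(*Proof*) It suffices to show that $F_N=0$, since $F(\phi)$ can then be undone by reparametrizing the scalar. Suppose that $F_N\neq0$ at a point $(t_0,N(t_0))$ of a background in $Z$. Replace $N(t)$ by $N(t)+\lambda(t-t_0)$ and consider the jets at $t_0$. They all have the same $(g,\phi,d\phi)$, and $J=J_0+\lambda F_N$.

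Let $h\ne0$ be spatial and trace-free, and put $f(\lambda)=Q_{d\phi}(h,h)$. By hypothesis $f$ is a polynomial, and $f(0)=c_1|h|^2\neq0$. For small $\lambda$, Proposition 2 gives

$$f(\lambda)=\Omega^2J^{-2}\,\tilde Q_{d\tilde\phi}(h,h).$$

Second-order Euler-Lagrange expressions are polynomial in the second derivatives (see the appendix). So $\tilde Q_{d\tilde\phi}(h,h)$ is $\sqrt{-\tilde g}$ times a fixed polynomial in the orthonormal components of $\tilde S$ and $\tilde{\mathcal R}$. The factor $\sqrt{-\tilde g}$ is a constant multiple of $J$.

These components are polynomials in the first two derivatives of $\tilde N$ and $\tilde a=\Omega^{1/2}a$ along $\tilde u=J^{-1}\partial_t$. Each derivative has the form $P_1(\lambda)/J$ or $P_3(\lambda)/J^3$, with $\deg P_i\le i$, so it is bounded as $\lambda\to\infty$.

Thus, near $\lambda=0$, the polynomial $f$ coincides with a rational function which tends to zero at infinity. Then $f=0$, a contradiction. The last assertion holds because conformal-disformal images of Horndeski theories are at most cubic [4]. ∎

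## 4 Example: a rational degenerate Lagrangian

### 4.1 The transformation. Geometric elements

Let $\lambda(X)$ be a smooth function, and take $\Omega=1$, $\Theta=N$ and $\tilde\phi=\phi+\int X\lambda'(X)\,dX$. With $\ell=d\lambda$ and $v=\nabla\phi$, we have

$$\tilde g=g+2\,d\phi\,\ell+X\ell^2,\qquad \tilde X=X,\qquad J=1+\ell(v).$$

If $e^a$ is an orthonormal coframe for $g$, then $\tilde e^a=e^a+v^a\ell$ is one for $\tilde g$. Its dual frame is $\tilde e_a=e_a-\ell_av/J$, and $\sqrt{-\tilde g}=J\sqrt{-g}$ where $J>0$. The torsion-free condition shows that the two connection forms differ by

$$\Delta^{ab}=J^{-1}\big(\ell^aS^b{}_c-\ell^bS^a{}_c\big)\tilde e^c .$$

(See [13] for this method in the disformal case.)

### 4.2 The Lagrangian

The curvature forms satisfy $\tilde{\mathcal R}^{ab}=\mathcal R^{ab}+\tilde D\Delta^{ab}-\Delta^a{}_c\wedge\Delta^{cb}$, where $\tilde D$ is the exterior covariant derivative of $\tilde g$. Evaluate this on $(\tilde e_a,\tilde e_b)$ and multiply by $J$. The three terms give, respectively, $R-2G^{ab}v_a\ell_b$, a divergence, and $J^{-1}\langle\ell^2,S,S\rangle_g$.

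After an integration by parts, $\sqrt{-\tilde g}\,(\tilde R+P_0(\tilde X))$ becomes

$$\sqrt{-g}\left(R+2\lambda\,G^{ab}S_{ab}+JP_0(X)+\frac{\ell_c\ell^c\big((\Box\phi)^2-S_{ab}S^{ab}\big)-2\,\Box\phi\;\ell^aS_{ab}\ell^b+2\,\ell^aS_{ab}S^{bc}\ell_c}{J}\right),\tag{15}$$

where $\ell_a=2\lambda'S_{ab}v^b$ and $J=1+2\lambda'S_{ab}v^av^b$.

This Lagrangian has the form (1). By Proposition 2 it is degenerate, and its cosmological jets are regular. Its expansion in $S$ contains the coupling $G^{ab}S_{ab}$, no cubic term, and an infinite series starting at degree four. If $\lambda'\ne0$, it is not a conformal-disformal image of a Horndeski theory, by item 2 of Theorem 1. By Theorem 2, its field equations are not those of any polynomial Lagrangian.

**Remark**: Condition (R2) cannot be dropped from Theorem 1. Consider

$$\sqrt{-g}\,N^{-1}\big(R_\gamma+f(\pounds_u\gamma)\big),$$

where $R_\gamma$ is the scalar curvature of the level sets of $\phi$, and $f$ is an analytic invariant function with quadratic part $|\pounds_u\gamma|^2/4$. This Lagrangian is admissible and satisfies (R1) at static jets. As a function of $(\gamma,\phi,N)$ it does not depend on $N$. So $d\phi^2\in\ker Q_\xi$ for all $\xi$: it is degenerate and violates (R2).

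For a second-order theory, however, $B=0$ forces $c_3=c_4=c_5=0$ and $c_2=c_6=-c_1$ in (6), so (R1) implies (R2). By Proposition 2, no mixing transformation takes the Lagrangian above to a second-order one.

## 5 Conclusions and outlook

We have classified the degenerate scalar-tensor theories on the branch of general relativity, among all Lagrangians which are analytic in the derivatives and whose metric equations are of second order in the metric. Treating the lapse as an independent field enlarges the conformal-disformal transformations by a third function of $(\phi,X)$. Two functions normalize the kinetic form on cosmological backgrounds, and the third removes its first-order deviation. Degeneracy and the Helmholtz conditions then exclude every higher-order deviation.

In four dimensions, the cubic classification of [4] thus contains all the polynomial theories of this branch. The remaining ones are non-polynomial, as in (15). In vacuum, their solutions are in local bijection with those of a Horndeski theory, so they carry no additional mode.

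The results are local and concern timelike gradients. They do not cover the branches where (R1) or (R2) fails, theories which are degenerate only in the unitary gauge, or metric equations with higher derivatives of the metric, such as those arising in [21] and [19]. It also remains to be determined which couplings of matter to $g$ preserve the degeneracy of the new theories.

## Appendix: Helmholtz conditions and the Einstein symbol

(See [20] and [1] for the Helmholtz conditions.)

The jet derivatives satisfy

$$[\partial_{\xi^k},D_a]=\xi_a\,\partial_{\xi^{k-1}},\qquad [\partial_{h\xi^k},D_a]=\xi_a\,\partial_{h\xi^{k-1}}.\tag{A1}$$

The linearization of an Euler-Lagrange expression is formally self-adjoint. Let $\mathcal L$ be admissible, let $h$ have constant components, and put $b_\xi(h)=\partial_{\xi^3}E(h)$. With the orders given by Lemma 1, comparing the leading coefficients of the linearization with those of its adjoint gives

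$$\partial_{h\xi^3}E_\phi=-b_\xi(h),\tag{A2}$$

$$\partial_{h\xi^2}E_\phi=\partial_{\xi^2}E(h)-D_a\frac{\partial b_\xi(h)}{\partial\xi_a},\tag{A3}$$

$$\partial_{\xi^3}E_\phi=\frac12\,D_a\frac{\partial}{\partial\xi_a}\big(\partial_{\xi^4}E_\phi\big).\tag{A4}$$

Now let $\mathcal E$ be any second-order Euler-Lagrange expression, and let $y,y'$ be constant variations of the fields. Self-adjointness gives

$$\partial_{y\xi}\mathcal E(y')+\partial_{y'\xi}\mathcal E(y)=D_a\frac{\partial}{\partial\xi_a}\,\partial_{y\xi^2}\mathcal E(y').$$

Applying $\partial_{y\xi^3}$ yields $(\partial_{y\xi^2})^2\mathcal E=0$. The directions $y\otimes\xi^2$ contain a basis, so $\mathcal E$ is polynomial in the second derivatives [1].

Given a metric, we define a symmetric trilinear form on symmetric tensors by

$$\langle h,h',h''\rangle=\delta^{abc}_{def}\;h^d{}_a\,h'^e{}_b\,h''^f{}_c .$$

Up to a constant, $\langle\xi^2,\cdot,\cdot\rangle$ is the symbol of the linearized Einstein tensor. Antisymmetry and polarization give

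$$\langle\xi^2,\xi\eta,\cdot\rangle=0,\qquad 2\langle\xi\eta,\eta\zeta,\cdot\rangle=-\langle\eta^2,\xi\zeta,\cdot\rangle .\tag{A5}$$

If $\xi$ is non-null and $h$ is transverse to $\xi$, then

$$\langle\xi^2,h,h\rangle=|\xi|^2\big(({\rm tr}\,h)^2-|h|^2\big).\tag{A6}$$

This form is non-degenerate on transverse tensors. So, for non-null $\xi$, the kernel of $\langle\xi^2,\cdot,\cdot\rangle$ consists exactly of the tensors divisible by $\xi$, that is, those of the form $\xi\eta$.

**Lemma 4.** *Let the metric be Lorentzian and $n\ge4$. Let $K(\xi,\epsilon)$ be quadratic in each argument and invariant under $\epsilon\mapsto\epsilon+\lambda\xi$. Suppose that, for every null $\xi$, the form $K(\xi,\cdot)$ is a multiple of $|\epsilon|^2$ on $\xi^\perp$. Then $K(\xi,\epsilon)=\langle\xi^2,Y,\epsilon^2\rangle$ for a unique symmetric tensor $Y$.*

(*Proof*) The biquadratic forms with the stated invariance are the sectional curvature forms of algebraic curvature tensors. Those which also satisfy the condition on null covectors form a Lorentz-invariant subspace $\mathcal K$.

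By (A6), the map $Y\mapsto\langle\xi^2,Y,\epsilon^2\rangle$ is injective. It is equivariant, so its image is the space of curvature tensors with vanishing Weyl part. This image lies in $\mathcal K$, since $\langle\xi^2,Y,\epsilon^2\rangle=-Y(\xi,\xi)|\epsilon|^2$ when $\xi$ is null and $\epsilon\in\xi^\perp$.

The square of a non-zero bivector does not lie in $\mathcal K$. Indeed, for generic null $\xi$ it induces a form of rank one on $\xi^\perp/\xi$, which has dimension at least two. The space of Weyl tensors is irreducible under the Lorentz group, so $\mathcal K$ equals the image. ∎
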